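# Regret Minimization in Single-Dimensional Contract Design with Many Actions

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal offers a contract to each of $T$ agents and sees only the outcomes of their hidden actions. Each agent has a private cost per unit of effort, chosen by an adversary. For agents with two actions, Poiani, Bernasconi and Celli proved that the optimal regret is $\Theta(T^{2/3})$, whatever the number $m$ of outcomes. They asked whether guarantees independent of $m$ exist for $n>2$ actions.

We answer this question and determine the optimal rate. Over all instances, the minimax regret is $\widetilde\Theta(T^{3/4})$, and the upper bound depends on neither $n$ nor $m$. We also prove an $\widetilde O(nT^{2/3})$ bound, so the rate is $\widetilde\Theta(T^{2/3})$ for every fixed $n\ge2$. Finally, for stochastic types with bounded density and rewards at most half the payment cap, the rate is $\widetilde\Theta(\min\{d^{1/3}T^{2/3},T^{3/4}\})$ for all $n\ge2$ and $m\ge3$, where $d=\min\{n,m\}$.

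## 1 Introduction

A principal who delegates a task often cannot monitor how it is carried out, and must tie payments to its outcome. The best contract depends on how costly effort is for the agent. When this cost is private and a new agent arrives in each round, the principal has to learn a good contract from outcomes alone.

We work in the single-dimensional model of Alon, Dütting and Talgam-Cohen [2], where the agent's type is one number that scales the cost of every action. Poiani, Bernasconi and Celli [16] solved its online version for two actions. There, a contract induces one threshold on types and each threshold has a cheapest implementation, so the principal searches over a line. With $n$ actions, a contract induces up to $n-1$ coupled thresholds and this reduction fails. We resolve their question of whether the regret can still be independent of the number of outcomes.

### 1.1 Our Results and Techniques

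**Main Results.** For adversarial types, we prove that the minimax regret lies between
$$
\Omega\big(\min\{d^{1/3}T^{2/3},\,T^{3/4}\}\big)
\qquad\text{and}\qquad
\widetilde O\big(\min\{nT^{2/3},\,T^{3/4}\}\big)
$$
(Theorems 1–3). The optimal exponent of $T$ is therefore $3/4$ over all instances, and $2/3$ for each fixed $n\ge2$. For bounded densities and rewards in $[0,1/2]$, the lower bound is tight up to logarithms over the whole parameter range (Theorem 4).

**Key Features of Our Bounds.** The adversarial bounds compete with every bounded contract and assume no regularity of types, costs or outcome distributions. The upper bounds are statistical: their algorithms solve a very large finite game, and we make no claim of efficiency. For $n=2$, the algorithm of [16] is efficient and avoids our logarithmic factors.

**Techniques.**

- We move each contract a random distance toward the reward vector. As a function of the type, the discontinuous utility is then replaced by a difference of two convex functions.
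- Such a function has many coarse features but few large fine ones. We prove a linear bandit bound that pays for dimension times entropy separately at each scale.
- For the lower bound, we embed many pricing problems in one instance. The payment cap prevents the learner from concentrating its thresholds, so every contract reveals little.

### 1.2 Related Work

**Typed Agents.** Apart from [16], the closest work is by Bernasconi, Castiglioni and Celli [4]. They obtain regret $\widetilde O(\beta\,\mathrm{poly}(n,m)\,T^{3/4})$ for i.i.d. types with density at most $\beta$. Like them, we view a contract as a vector of utilities indexed by types. Theorem 1 removes the stochastic assumption, the density bound and the dependence on instance size. Theorems 3 and 4 improve the exponent.

**Online Contract Design.** Ho, Slivkins and Vaughan [13] initiated the study of unknown action models. Zhu et al. [18] proved a general bound of $\widetilde O(\sqrt m\,T^{1-1/(2m+1)})$, and Bacchiocchi et al. [3] obtained $\widetilde O(m^nT^{4/5})$. Ai, Simchi-Levi and Zhong [1] recently established the optimal rate $\widetilde\Theta_m(T^{m/(m+1)})$ for general i.i.d. agents. Unlike these works, and like [4, 16], we take costs and outcome distributions to be known.

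**Information-Theoretic Bandit Analysis.** We build on the analysis of Thompson sampling by Russo and Van Roy [17] and its use against adversaries through minimax duality [6]. Compressed and chained descriptions of the optimal arm appear in [7, 12]. Conditioning on a Gaussian observation is a device from stochastic localization [9].

## 2 Preliminaries

An instance has $n$ actions and $m$ outcomes, with rewards $r\in[0,1]^m$. Action $a$ has outcome distribution $F_a$ and cost $C_a\in[0,1]$, and some action costs zero. The principal knows these data.

Given a contract $p\in[0,1]^m$, an agent of type $\theta\in[0,1]$ picks an action $a$ maximizing $F_a^\top p-\theta C_a$. The principal's expected utility is $U(p,\theta)=F_a^\top(r-p)$. Our results hold for any fixed tie-breaking rule.

**Online Setting.** An adversary fixes $\theta_1,\dots,\theta_T$ in advance. In round $t$, the principal offers $p_t$ and observes only the outcome. The regret is
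$$
R_T=\sup_{\theta_1,\dots,\theta_T}\ \sup_{p\in[0,1]^m}\Big\{\sum_{t}U(p,\theta_t)-\mathbb E\sum_tU(p_t,\theta_t)\Big\}.
$$
For i.i.d. types, the *stochastic regret* is $T\sup_p\mathbb E\,U(p,\theta)-\mathbb E\sum_tU(p_t,\theta_t)$, which is at most $R_T$. Hidden constants are absolute, and $\widetilde O$ hides only powers of $\log T$. In upper bounds we may assume that $T$ exceeds an absolute constant.

## 3 Adversarial Types: $\widetilde\Theta(T^{3/4})$ is Tight

### 3.1 The Adversarial $\widetilde O(T^{3/4})$ Upper Bound

**Theorem 1.** *For every instance, with any number of actions and outcomes, there is an algorithm with $R_T=O(T^{3/4}\log^2T)$.*

We describe the two ingredients here and complete the proof in Appendix A.

#### 3.1.1 Random Robustification

Fix a contract $p$ and let $p^\alpha=p+\alpha(r-p)$, the robustified contract of Dütting, Roughgarden and Talgam-Cohen [8]. For real $\alpha,\theta$, define
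$$
u_a=F_a^\top(r-p),\qquad \ell_a(\alpha,\theta)=F_a^\top p+\alpha u_a-\theta C_a,\qquad W_p=\max_a\ell_a .
$$
Thus $W_p(\alpha,\theta)$ is the agent's utility under $p^\alpha$. It is convex, and its slopes in $\theta$ lie in $[-1,0]$.

**Lemma 1.** *Draw $\alpha\in(0,1)$ from a density, offer $p^\alpha$, and record $y=r_\omega-p_\omega$ for the observed outcome $\omega$. The realized utility is at least $y-\alpha$, and*
$$
\mathbb E\,y=\mathbb E\,\partial_\alpha W_p(\alpha,\theta)\ge U(p,\theta).
$$

*Proof.* The realized utility is $(1-\alpha)y$, and $|y|\le1$. For all but finitely many $\alpha$, every best response $a$ has $u_a=\partial_\alpha W_p(\alpha,\theta)$. By convexity, this is at least $u_b$ for any best response $b$ at $\alpha=0$. ∎

For $\alpha$ uniform on $(0,\varepsilon)$, the mean of $y$ is
$$
g_p(\theta)=\frac{W_p(\varepsilon,\theta)-W_p(0,\theta)}{\varepsilon}.\tag{1}
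$$
At a total cost of $\varepsilon T$, we may therefore treat $p$ as a bandit arm with mean reward $g_p(\theta_t)$.

#### 3.1.2 A Multiscale Linear Bandit

Consider a learner who picks $x_t\in\mathcal X$ and observes a reward $y_t\in[-1,1]$ with conditional mean $g_{x_t}(\theta_t)$. Suppose that known maps $f,\phi$ into a Euclidean space satisfy
$$
|g_x(\theta)-\langle f(x),\phi(\theta)\rangle|\le T^{-2}\qquad\text{for all }x,\theta.\tag{2}
$$
Split the coordinates into blocks, writing $f=(f_0,\dots,f_L)$, and let $N_k$ be the total dimension of blocks $0,\dots,k$. Let $\mathfrak w=\mathbb E\sup_\theta|\langle Z,\phi(\theta)\rangle|$, where $Z$ is a standard Gaussian vector.

**Proposition 1.** *Let $\delta\ge0$ and $H_0,\dots,H_L>0$. Suppose that each set $f_k(\mathcal X)$ is covered by $M_k$ Euclidean balls of radius $\rho_k$, where*
$$
\log M_k+\rho_k^2/\delta^2\le H_k\qquad(\text{with }0/0=0).
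$$
*Suppose also that $\|f\|_2$, $\|\phi\|_2$, $N_L$ and all $1/H_k$ are at most $T^{O(1)}$. Then some learner guarantees, for every type sequence,*
$$
\sup_x\sum_tg_x(\theta_t)-\mathbb E\sum_ty_t
\le O\Big(1+(L+1)\,\delta\,\mathfrak w\,T+\sum_{k=0}^L\sqrt{TN_kH_k\log T}\Big).
$$

The entropy $H_k$ is never multiplied by the dimension of a later block. Moreover, the resolution $\delta$ is multiplied only by a Gaussian width. Generic bounds for misspecified linear bandits multiply it by the square root of the dimension [15].

#### 3.1.3 Putting Everything Together

Expand (1) in tent functions on dyadic intervals. By convexity, the coefficients at level $k$ have $\ell_1$ norm $O(2^{-k}/\varepsilon)$. At resolution $\delta=\varepsilon$ this gives $H_k=\widetilde O(2^{-k}\varepsilon^{-2})$, while $N_k=O(2^k)$. Every level thus contributes $\widetilde O(\sqrt T/\varepsilon)$. Balancing this against $\varepsilon T$ gives $\varepsilon=T^{-1/4}$.

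### 3.2 A Matching $\Omega(T^{3/4})$ Lower Bound

**Theorem 2.** *Let $n\ge2$, $m\ge3$, $T\ge1$ and $d=\min\{n,m\}$. There is an instance with $n$ actions, $m$ outcomes and $r\in[0,1/2]^m$ on which every algorithm has stochastic regret*
$$
\Omega\big(\min\{d^{1/3}T^{2/3},\,T^{3/4}\}\big)
$$
*for some type distribution with density at most $5/2$.*

The instance has $K$ increments of effort. The principal prices each increment against its own interval of types. On that interval the distribution is equal-revenue except for one hidden bump, as in Kleinberg and Leighton [14]. Products of such pricing problems also appear in lower bounds for multi-unit auctions [11]. The new step is to control the outcome feedback of *every* contract. The proof is in Appendix B.

## 4 Improved Rates for Smaller Instances

### 4.1 $\widetilde\Theta(T^{2/3})$ for Any Fixed Number of Actions

**Theorem 3.** *For every instance with $n$ actions and any number of outcomes, there is an algorithm with $R_T=\widetilde O(nT^{2/3})$.*

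The agent's choice between two actions depends on $\theta$ only through their difference in welfare. Robustification changes the critical value of this difference multiplicatively. A geometric grid for each pair of actions therefore suffices, playing the role of the non-uniform discretization in [16]. The proof is in Appendix C.

### 4.2 The Full Trade-off under Bounded Density

**Theorem 4.** *Suppose that $r\in[0,1/2]^m$ and that types are i.i.d. with density at most a known $\beta$. There is an algorithm with stochastic regret $\widetilde O(\beta^{1/6}d^{1/3}T^{2/3})$, where $d=\min\{n,m\}$.*

Together with Theorems 1 and 2, this gives the rate $\widetilde\Theta(\min\{d^{1/3}T^{2/3},T^{3/4}\})$ for this class, for every fixed $\beta\ge5/2$ and all $n\ge2$, $m\ge3$. The algorithm also rescales payments by a random factor near one, and the bound on $r$ keeps the rescaled contract feasible. The proof is in Appendix D.

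## 5 Future Work

For adversarial types we have determined the exponent of $T$, but not the factor multiplying $T^{2/3}$. For unrestricted $m$ and large $T$, it lies between $n^{1/3}$ and $n$, up to logarithms. It is also open whether the logarithmic factors are necessary, and whether the $\widetilde\Theta(\sqrt T)$ rate of [16] against one fixed type extends to many actions.

## A Proof of Theorem 1

### A.1 A trace inequality

For a square matrix $Q$, let $\lambda_i(Q)$ be its complex eigenvalues and $s_1(Q)\ge s_2(Q)\ge\cdots$ its singular values. Write $\|Q\|_*=\sum_is_i(Q)$.

Weyl's majorant theorem [5, Theorem II.3.6] states that $\sum_ih(|\lambda_i|)\le\sum_ih(s_i)$ for continuous $h:[0,\infty)\to[0,\infty)$ such that $x\mapsto h(e^x)$ is convex and nondecreasing. In particular, $\sum_i|\lambda_i|^2\le\|Q\|_F^2$.

**Lemma 2.** *Let $Q=Q'+Q''$ be real square matrices with $\operatorname{rank}Q'\le N$. For every $z>0$,*
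$$
\operatorname{tr}Q\le\frac Nz\log\big(1+zs_1(Q)\big)+\|Q''\|_*+\frac z2\sum_i|\lambda_i(Q)|^2.
$$

*Proof.* Apply $x\le\log(1+x)+x^2/2$ to each $z|\lambda_i|$, and then Weyl's theorem:
$$
z\operatorname{tr}Q\le\sum_i\log\big(1+zs_i(Q)\big)+\frac{z^2}2\sum_i|\lambda_i(Q)|^2.
$$
Bound the first $N$ logarithms using $s_1(Q)$. For the others, use $s_{N+i}(Q)\le s_i(Q'')$ and $\log(1+x)\le x$. ∎

### A.2 Proof of Proposition 1

**Reduction to a Bayesian game.** Choose finite sets of arms and types whose images under $f$ and $\phi$ are nets fine enough to change inner products by at most $T^{-2}$. The learner converts $y_t$ into a random sign $o_t$ with mean $y_t/2$.

Compare this with the ideal game in which each type is replaced by its net point, the reward is $\langle f(x_t),\phi(\theta_t)\rangle$, and the mean of $o_t$ is exactly half this reward. By (2), the two games can be coupled so that all arms and signs agree with probability $1-O(1/T)$. Their regrets thus differ by $O(1)$.

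The ideal game has finitely many deterministic policies and type sequences. By the minimax theorem, it suffices to bound the Bayesian regret under an arbitrary prior on type sequences. Let $x^*$ be the best arm in hindsight. We use Thompson sampling, which draws $x_t$ from the posterior law of $x^*$.

**Revealing the best arm by scales.** For the analysis only, let $Z=(Z_0,\dots,Z_L)$ be an independent standard Gaussian vector. Set
$$
S_k=f_k(x^*)+\delta Z_k,\qquad \mathcal G_k=\sigma(S_k,\dots,S_L),
$$
with $\mathcal G_{L+1}$ trivial. Let $c$ be the center of a covering ball containing $f_k(x^*)$. Comparing the law of $S_k$ given $x^*$ with $\mathcal N(c,\delta^2I)$ bounds the mutual information:
$$
I(x^*;S_k)\le\log M_k+I(x^*;S_k\mid c)\le\log M_k+\frac{\rho_k^2}{2\delta^2}\le H_k.\tag{3}
$$
This also holds when $\delta=\rho_k=0$, since then $S_k=c$.

Fix a round $t$, and let a subscript $t$ on $\mathbb E$ or $I$ denote conditioning on the past arms and signs. Under this conditioning, $Z$ is still standard Gaussian, and $x_t$ is independent of $Z$ and of the type sequence. Put
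$$
\mu_k=\mathbb E_t[\phi(\theta_t)\mid\mathcal G_k],\qquad \nu_k=\mu_k-\mu_{k+1}.
$$
Since $x_t$ and $x^*$ have the same conditional law, the expected regret of the round is
$$
\mathbb E_t\langle f(x^*),\phi(\theta_t)-\mu_{L+1}\rangle
=\mathbb E_t\langle f(x^*),\phi(\theta_t)-\mu_0\rangle+\sum_{k=0}^L\operatorname{tr}Q_k,\tag{4}
$$
where $Q_k=\mathbb E_t[f(x^*)\nu_k^\top]$. The vector $f(x^*)+\delta Z$ is $\mathcal G_0$-measurable, so the first term on the right equals $-\delta\,\mathbb E_t\langle Z,\phi(\theta_t)-\mu_0\rangle$. This is at most $2\delta\mathfrak w$, because every $\mu_k$ is a convex combination of values of $\phi$.

**Each $Q_k$ is close to low rank.** Let $P$ project onto the blocks after $k$. Then $(I-P)Q_k$ has rank at most $N_k$. The vector $P(f(x^*)+\delta Z)$ is $\mathcal G_{k+1}$-measurable and $\mathbb E_t[\nu_k\mid\mathcal G_{k+1}]=0$. Hence $PQ_k=-\delta\,\mathbb E_t[PZ\nu_k^\top]$. Maximizing over orthogonal matrices $O$,
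$$
\|PQ_k\|_*=\delta\max_O\mathbb E_t\langle OPZ,\nu_k\rangle
\le2\delta\max_O\mathbb E\sup_\theta|\langle OPZ,\phi(\theta)\rangle|\le2\delta\mathfrak w.\tag{5}
$$
The last step uses Jensen's inequality with $PZ=\mathbb E[Z\mid PZ]$, followed by rotation invariance.

**Eigenvalues are controlled by information.** Let $\pi$ be the posterior law of $x^*$, and let $\bar\nu(x)=\mathbb E_t[\nu_k\mid x^*=x]$. The matrix $Q_k=\sum_x\pi(x)f(x)\bar\nu(x)^\top$ has the same nonzero eigenvalues as the matrix with entries
$$
\sqrt{\pi(x)\pi(x')}\,\langle\bar\nu(x),f(x')\rangle.
$$
Taking the Frobenius norm of the latter and applying Jensen's inequality gives
$$
\sum_i|\lambda_i(Q_k)|^2\le\mathbb E_t\langle f(x_t),\nu_k\rangle^2.
$$
Now $\mathbb E_t[o_t\mid x_t,\mathcal G_k]=\langle f(x_t),\mu_k\rangle/2$. By Pinsker's inequality, the squared difference between the means of two random signs is at most twice their KL divergence. Therefore
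$$
\sum_i|\lambda_i(Q_k)|^2\le8\,I_t(S_k;x_t,o_t\mid S_{k+1},\dots,S_L).\tag{6}
$$
By the chain rule, the information terms in (6) sum over $t$, in expectation, to $I(S_k;\text{history}\mid S_{k+1},\dots,S_L)$. Given $x^*$, the variable $S_k$ is independent of the history and the other $S_j$ jointly. The sum is thus at most $I(S_k;x^*)\le H_k$, by (3).

**Summing up.** We have $s_1(Q_k)\le T^{O(1)}$. By Lemma 2, (5) and (6), the total contribution of block $k$ to (4) is at most
$$
\frac{TN_k}{z}\log\big(1+zT^{O(1)}\big)+2\delta\mathfrak wT+4zH_k.
$$
Choose $z=\sqrt{TN_k\log T/H_k}$ and sum over $k$. ∎

### A.3 Combining the results

Let $\varepsilon=\delta=T^{-1/4}$ and $L=\lceil3\log_2T\rceil$. The function $g_p$ in (1) is $1/\varepsilon$-Lipschitz, so it is within $T^{-2}$ of its piecewise linear interpolant on the grid of step $2^{-L}$. Write this interpolant as $\langle f(p),\phi(\theta)\rangle$ in the Faber–Schauder basis [10]:

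- Block $0$ contains $1-\theta$ and $\theta$, with coefficients $g_p(0)$ and $g_p(1)$.
- Block $k\ge1$ contains the tent of height one on each dyadic interval $[a,b]$ of length $2^{1-k}$. Its coefficient is $g_p(\frac{a+b}2)-\frac12(g_p(a)+g_p(b))$.

Thus $N_k=2^k+1$. For a convex function $V$, the coefficient on $[a,b]$ has absolute value at most $\frac{b-a}4(V'(b-)-V'(a+))$. If the slopes of $V$ lie in $[-1,0]$, these bounds sum to at most $2^{-k-1}$ over block $k$. By (1) and $|g_p|\le1$,
$$
\|f_k(p)\|_1\le B_k:=2^{1-k}/\varepsilon\qquad\text{for all }k\ge0.
$$

Round each coordinate of $f_k(p)$ toward zero to a multiple of $\delta$. The squared Euclidean error is at most $\delta B_k$. The rounded vector is a sum of $\lfloor B_k/\delta\rfloor$ vectors, each equal to $0$ or some $\pm\delta e_i$. We may therefore take
$$
H_k=\frac{B_k}\delta\big(1+\log(2N_k+1)\big),\qquad\text{so that}\qquad N_kH_k=O(\varepsilon^{-2}\log T).
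$$

Finally, $\|\phi(\theta)\|_2^2\le L+1$ and $\phi$ is affine between grid points. Hence $\mathfrak w$ is the expected maximum absolute value of $2^L+1$ centered Gaussians of variance at most $L+1$, which is $O(\log T)$. Lemma 1 and Proposition 1 give
$$
R_T=O\big((\varepsilon T+\sqrt T/\varepsilon)\log^2T\big)=O(T^{3/4}\log^2T).\qquad∎
$$

## B Proof of Theorem 2

We use rewards in $[0,1]$ and allow contracts in $[0,2]^m$. Halving all rewards, costs and payments then gives the stated normalization.

### B.1 Construction

Set
$$
K=\min\{n-1,\,m-2,\,\lfloor T^{1/4}\rfloor\},\qquad \gamma=\frac1{4K},\qquad h=2\gamma .
$$
Let $s_j=1-jh$ for $0\le j\le K$, and let $v_j=s_j+s_{j-1}$. The intervals $B_j=[s_j,s_{j-1}]$ tile $[1/2,1]$.

The actions are $a=0,\dots,K$, with $C_a=\gamma a$. The outcomes are $\varnothing,\star,1,\dots,K$. All have reward $1$, except that $r_\varnothing=0$. Action $a$ produces $\star$ with probability $2\gamma\sum_{j\le a}s_j$, each outcome $j\le a$ with probability $\gamma h$, and $\varnothing$ otherwise. Its expected reward is $\gamma\sum_{j\le a}v_j\le1/2$. Duplicate actions and unused outcomes bring the counts to $n$ and $m$.

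The base distribution function is
$$
G(\theta)=\theta\ \text{ on }[0,1/2],\qquad G(\theta)=\frac{s_js_{j-1}}{v_j-\theta}\ \text{ on }B_j .
$$
It satisfies $G(s_j)=s_j$ and has density in $[1/2,2]$. Also $G(\theta)\le\theta$ for $\theta\ge0$, because on $B_j$ the function $1/G$ is a chord of $1/\theta$. Since $(v_j-\tau)\tau\le s_js_{j-1}$ outside $B_j$, we obtain
$$
(v_j-\tau)G(\tau)\le s_js_{j-1}\quad\text{for all }\tau\in\mathbb R,\quad\text{with equality on }B_j.\tag{7}
$$

Let $M=\lceil224(T/K^4)^{1/3}\rceil\ge224$. Divide each $B_k$ into $M$ open cells $I_{k,i}$ of width $w=h/M$, and put $b_{k,i}(\theta)=\frac12\operatorname{dist}(\theta,\mathbb R\setminus I_{k,i})$. This tent has height $w/4$. For $\mathbf i\in[M]^K$, let
$$
G_{\mathbf i}=G+\sum_kb_{k,i_k}.
$$
This is a distribution function with density at most $5/2$, and it remains one if some tents are omitted.

### B.2 Thresholds of an arbitrary contract

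Given $p$, put $\kappa=2(p_\star-p_\varnothing)$ and $x_j=\kappa s_j+h(p_j-p_\varnothing)$. Action $a$ gives the agent utility $p_\varnothing+\gamma\sum_{j\le a}(x_j-\theta)$.

Define the *thresholds* $\tau_1\ge\dots\ge\tau_K$ as the successive slopes of the least concave majorant of $a\mapsto\sum_{j\le a}x_j$. If $\theta$ is not a threshold, the unique best response is $a=\#\{j:\tau_j>\theta\}$, and the majorant agrees with the original function at this $a$. Hence, under a continuous distribution function $\widetilde G$,
$$
\mathbb E\,U(p,\theta)=-p_\varnothing+\gamma\sum_j(v_j-\tau_j)\widetilde G(\tau_j),\tag{8}
$$
$$
\Pr(j)=\gamma h\,\widetilde G(\tau_j),\qquad \Pr(\star)=2\gamma\sum_js_j\widetilde G(\tau_j),\qquad \Pr(\varnothing)\ge\tfrac12.\tag{9}
$$

**Lemma 3.** *Each $B_k$ contains at most $14$ thresholds, counted with multiplicity. If $\tau_1\ge1/2$ and $\widetilde G\ge G$, then $\Pr(\star)\ge1/64$.*

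*Proof.* We may assume $\tau_1\ge1/2$. If $K\le7$, the count is immediate and $\Pr(\star)\ge\gamma/2\ge1/56$.

Let $K\ge8$, so that $h\le1/16$. We have $|x_j-\kappa s_j|\le2h$ and $\max_jx_j\ge\tau_1\ge1/2$, so $\kappa\ge3/8$. If $\theta<\kappa s_j-2h$, then $x_l>\theta$ for all $l\le j$, and the best response is at least $j$. If $\theta>\kappa s_j+2h$, then $x_l<\theta$ for all $l\ge j$, and the best response is less than $j$. Therefore $|\tau_j-\kappa s_j|\le2h$.

The numbers $\kappa s_j$ are spaced at least $3h/8$ apart, so at most $14$ lie in an interval of length $5h$. This proves the count. Also every $\tau_j\ge3/16-2h\ge1/16$, so (9) gives $\Pr(\star)\ge\gamma K/16=1/64$. ∎

### B.3 Change of measure

Let $N_{k,i}$ count the thresholds that the learner places in $I_{k,i}$ over all rounds, and put $U_0=\gamma\sum_js_js_{j-1}$. By (7) and (8), the learner's expected total utility under $G_{\mathbf i}$ is at most
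$$
TU_0+\frac{\gamma w}2\sum_k\mathbb E_{\mathbf i}N_{k,i_k}.
$$
For the benchmark, take $p_\varnothing=0$ and $p_\star=1/2$, and choose $p_j\in[0,1]$ so that $x_j=s_j+hp_j$ is the center of $I_{j,i_j}$. Then $\tau_j=x_j$ and $v_j-\tau_j\ge1/2$, so this contract earns at least $U_0+K\gamma w/8$ per round. The stochastic regret is therefore at least
$$
\frac{\gamma w}8\sum_k\big(T-4\,\mathbb E_{\mathbf i}N_{k,i_k}\big).\tag{10}
$$

Fix $k$ and the other coordinates of $\mathbf i$. Let $\mathbb P_i$ be the law of the interaction when $i_k=i$, and let $\mathbb P_0$ be its law with no tent in $B_k$.

Consider a contract with $N\le14$ thresholds in $I_{k,i}$. By (9), adding the tent changes $N$ of the probabilities $\Pr(j)$. Each of these is at least $\gamma h/2$ and changes by at most $\gamma hw/4$. The probabilities of $\star$ and $\varnothing$ each change by at most $\gamma Nw/2$. Using Lemma 3 and $\mathrm{KL}\le\chi^2$, the one-round divergence is at most
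$$
\frac{N\gamma^2w^2}4+(64+2)\frac{N^2\gamma^2w^2}4\le232N\gamma^2w^2\le\frac{4N}{K^4M^2},
$$
where we used $\gamma w=1/(8K^2M)$. The chain rule gives $\mathrm{KL}(\mathbb P_0\|\mathbb P_i)\le4\,\mathbb E_0N_{k,i}/(K^4M^2)$.

Lemma 3 also gives $\sum_iN_{k,i}\le14T$. By Pinsker's and Jensen's inequalities,
$$
\frac1M\sum_i\mathbb E_iN_{k,i}\le14T\Big(\frac1M+\sqrt{\frac{28T}{K^4M^3}}\Big)\le\frac T8.
$$
Averaging (10) over $\mathbf i$, some $G_{\mathbf i}$ forces regret at least
$$
\frac{\gamma wKT}{16}=\frac{T}{128KM}=\Omega(K^{1/3}T^{2/3}).
$$
Since $K\ge\frac13\min\{d,T^{1/4}\}$, the theorem follows. ∎

## C Proof of Theorem 3

### C.1 Approximating smoothed thresholds

Let $\Phi$ be the standard normal distribution function. Here and in Appendix D, $\xi$ denotes a standard normal variable conditioned on $|\xi|<\log T$. This conditioning changes probabilities by at most $T^{-5}$.

**Lemma 4.** *Let $T^{-2}\le\sigma\le1/\log T$. There are $D=O(\sigma^{-1}\log^2T)$ functions $[-2,2]\to[-1,1]$ with the following property. Whenever $s\ge\max\{\sigma|\tau|,T^{-5}\}$, the function $x\mapsto\Phi((x-\tau)/s)$ is uniformly within $T^{-5}$ of a linear combination of them with $O(1)$ coefficients.*

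*Proof.* Partition $[-2,2]$ using the cell $[-T^{-5},T^{-5}]$ and $O(\sigma^{-1}\log T)$ cells of the form $\pm(a,(1+\sigma)a]$. On each cell, take the first $O(\log T)$ powers of the affine map onto $[-1,1]$, including the zeroth, and extend them by zero.

The function $\Phi$ is entire and bounded on the strip $|\operatorname{Im}z|\le2$. By Cauchy's estimate, its $j$-th Taylor coefficient at any real point is $O(2^{-j})$. Expanding at the midpoint therefore handles every cell of length at most $2s$, including the central one.

Any other cell has $a>2s/\sigma\ge2|\tau|$. On it, $|x-\tau|/s\ge a/(2s)>\log T$, so the function is within $T^{-5}$ of the constant $0$ or $1$. ∎

### C.2 Regret analysis

By Theorem 1, we may assume $2\le n\le T^{1/12}$. Number the actions in order of cost, and set
$$
\varepsilon=nT^{-1/3},\qquad \sigma=\frac{T^{-1/3}}{6\log T}.
$$
For $a<b$, define the welfare difference $w_{ab}(\theta)=(F_b-F_a)^\top r-\theta(C_b-C_a)$. It does not depend on the contract, and it lies in $[-2,2]$ for $\theta\in[0,1]$.

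**An interval with a fixed set of best responses.** Fix $p$, and keep one action from each group with identical affine functions $\ell_a$. The set of $(\alpha,\theta)\in\mathbb R^2$ where $\ell_a$ is the unique maximum is open and convex. Its projection onto the $\alpha$-axis is thus an interval, possibly empty. The at most $2n$ endpoints of these intervals avoid some open interval $J\subseteq(0,\varepsilon)$ of length $\varepsilon/(3n)=2\sigma\log T$.

Let $a_0<\dots<a_q$ be the actions whose projections contain $J$. For all but finitely many $\alpha\in J$, the lines $\ell_a(\alpha,\cdot)$ are distinct, and these actions are exactly the pieces of their upper envelope, ordered by slope. By continuity, on all of $J\times\mathbb R$,
$$
W_p=\ell_{a_0}+\sum_{i=1}^q(\ell_{a_i}-\ell_{a_{i-1}})_+ .
$$
With $\Delta_i=u_{a_i}-u_{a_{i-1}}$, we have $\ell_{a_i}-\ell_{a_{i-1}}=w_{a_{i-1}a_i}(\theta)-(1-\alpha)\Delta_i$.

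Let $\alpha_0$ be the midpoint of $J$. We play arm $p$ as in Lemma 1, with $\alpha=\alpha_0+\sigma\xi\in J$. Differentiating in $\alpha$ and taking expectations, its mean reward is
$$
u_{a_0}+\sum_{i:\,|\Delta_i|\ge T^{-3}}\Delta_i\,
\Phi\Big(\frac{w_{a_{i-1}a_i}(\theta)-(1-\alpha_0)\Delta_i}{\sigma|\Delta_i|}\Big)+O(nT^{-3}).\tag{11}
$$

**Features.** The terms of (11) are $T^{O(1)}$-Lipschitz in $u_{a_0}$, $\alpha_0$ and the retained $\Delta_i$. We can thus round these parameters to grids of size $T^{O(1)}$ without changing the order of the error. Let $\phi(\theta)$ consist of the constant $1$ and, for each pair $a<b$, the $D$ functions of Lemma 4 evaluated at $w_{ab}(\theta)$. Applying that lemma to each rounded term gives coefficients $f(p)$ satisfying (2).

Put the constant in block $0$, so that $N_0=1$ and $H_0=O(\log T)$. For $1\le k\le\lceil\log_2n\rceil$, put the pairs with $2^{k-1}\le b-a<2^k$ in block $k$. Then $N_k\le1+n2^kD$.

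The gaps $a_i-a_{i-1}$ sum to less than $n$, so a contract uses at most $n2^{1-k}$ pairs from block $k$. The vector $f_k(p)$ is determined by those pairs, their rounded $\Delta_i$ and the rounded $\alpha_0$. We may therefore take $\delta=\rho_k=0$ and $H_k=O(n2^{-k}\log T)$.

Thus $N_kH_k=\widetilde O(n^2T^{1/3})$ for every $k$. Lemma 1 and Proposition 1 give
$$
R_T\le\varepsilon T+\widetilde O\big(\sqrt{n^2T^{4/3}}\big)=\widetilde O(nT^{2/3}).\qquad∎
$$

## D Proof of Theorem 4

Note that $\beta\ge1$, and set $\varepsilon=(d\sqrt\beta/T)^{1/3}$. The claimed bound is $\widetilde O(\varepsilon T)$, so we may assume $\varepsilon\le1/4$. Put $h=\varepsilon/(2\sqrt\beta)$ and $\sigma=h/\log T$. Then $\beta\le T^2$, and hence $T^{-2}\le\sigma\le1/\log T$.

**The arms.** To play $p$, independently draw $\alpha$ uniformly from $(\varepsilon,2\varepsilon)$ and $\lambda=1+\sigma\xi$. Offer $\lambda p^\alpha$ and record $y=r_\omega-p_\omega$. This contract is feasible, because its entries are at most $(1+\varepsilon/2)(1-\alpha/2)\le1$. The realized utility is at least $y-3\varepsilon$.

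The best responses of type $\theta$ to $\lambda p^\alpha$ are those of type $\theta/\lambda$ to $p^\alpha$. Lemma 1 holds for all real types, so the mean of $y$ is $\bar g_p(\theta)=\mathbb E_\lambda\, g_p(\theta/\lambda)$, where now
$$
g_p=\frac{W_p(2\varepsilon,\cdot)-W_p(\varepsilon,\cdot)}\varepsilon\ge U(p,\cdot).
$$

**The cost of rescaling.** Let $V$ be convex with right derivative $V'$ taking values in $[-1,0]$, and put $\theta'=\theta/\lambda$. Then $|\theta'-\theta|\le2h$, so
$$
0\le V(\theta')-V(\theta)-V'(\theta)(\theta'-\theta)\le2h\big(V'(\theta+2h)-V'(\theta-2h)\big).
$$
The right side has integral at most $8h^2$ over $\mathbb R$, and hence expectation at most $8\beta h^2$. By the symmetry of $\xi$, we also have $0\le\mathbb E[1/\lambda]-1\le2h^2$. Therefore $|\mathbb EV(\theta')-\mathbb EV(\theta)|\le10\beta h^2$. Applying this to both terms of $g_p$ gives
$$
|\mathbb E\,\bar g_p(\theta)-\mathbb E\,g_p(\theta)|\le5\varepsilon.\tag{12}
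$$

**Dimension and entropy.** For $x\in[0,2]$, we have $g_p(x)=g_p(0)+\int_0^2g_p'(\tau)\mathbf 1\{x>\tau\}\,d\tau$, with $|g_p'|\le1/\varepsilon\le T^{1/3}$. Hence
$$
\bar g_p(\theta)=g_p(0)+\int_{T^{-3}}^2g_p'(\tau)\,\Phi\Big(\frac{\theta-\tau}{\sigma\tau}\Big)d\tau+O(T^{-8/3}).
$$
By Lemma 4, the functions $\bar g_p$ satisfy (2) in dimension $N_0=\widetilde O(\sqrt\beta/\varepsilon)$.

There is a set $\mathcal X$ of $T^{O(d)}$ contracts such that every $p$ has some $p'\in\mathcal X$ with $\max_a|F_a^\top(p-p')|\le\varepsilon^2$. To build it, either grid $[0,1]^m$, or pick one contract for each attainable grid cell of $(F_a^\top p)_a\in[0,1]^n$. For such a pair, $\|g_p-g_{p'}\|_\infty\le2\varepsilon$. Together with (12), this yields
$$
\max_{p'\in\mathcal X}\mathbb E\,\bar g_{p'}(\theta)\ge\sup_p\mathbb E\,U(p,\theta)-7\varepsilon.
$$

Apply Proposition 1 to $\mathcal X$ with one block, $\delta=\rho_0=0$ and $H_0=O(d\log T)$, and average over the type sequence. The stochastic regret is at most
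$$
10\varepsilon T+\widetilde O\Big(\sqrt{Td\sqrt\beta/\varepsilon}\Big)=\widetilde O\big(\beta^{1/6}d^{1/3}T^{2/3}\big).\qquad∎
$$
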